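\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Balanced stick breaking by regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first $n$ terms of a sequence on the circle break it into $n$ pieces. Cl\'ement and Steinerberger proved that, for a suitable sequence, the total lengths of any two runs of $r \geq 2$ consecutive pieces have ratio at most $1 + c \log r / r$ once $n$ is large. We give a proof in two paragraphs: blocks of the van der Corput sequence are regular polygons, and the length of a run has few nonzero binary digits. The proof works for all $n \geq r$ and gives $c = 12$. The same idea recovers their discrepancy estimate on short intervals, for both the van der Corput sequence and the golden ratio Kronecker sequence.
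\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Introduction}
Let $x_0, x_1, x_2, \dots$ be distinct points of $\mathbb{S}^1 = \mathbb{R}/\mathbb{Z}$. Breaking the circle at $x_0, \dots, x_{n-1}$ leaves $n$ pieces. For $1 \leq r \leq n$, write $M_n(r)$ and $m_n(r)$ for the largest and the smallest total length of $r$ consecutive pieces. Equally spaced points make these two numbers agree for a single value of $n$. Since a break can never be moved, some imbalance has to return again and again.

\begin{theorem}[de Bruijn and Erd\H{o}s \cite{deb}, 1949]\label{thm:dbe}
Every such sequence satisfies, for each $r \geq 1$,
$$ \limsup_{n \to \infty} \frac{M_n(r)}{m_n(r)} \geq 1 + \frac{1}{r}. $$
\end{theorem}

This is sharp for $r=1$. Cl\'ement and Steinerberger \cite{cs} confirmed a conjecture of Brethouwer \cite{bret} by exhibiting sequences for which the ratio is eventually at most $1 + c \log r / r$. Korsky \cite{kor} has since given the lower bound $1 + \log r/(100 r)$ for all large $r$, so that this order is optimal. Constructions for small $r$ are due to Bevan \cite{bevan}.

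\subsection{Main result}
The purpose of this note is a simpler proof of the main theorem of \cite{cs}. We obtain it in the following explicit form.

\begin{theorem}[cf.\ {\cite[Theorem 2]{cs}}]\label{thm:main}
There is a sequence on $\mathbb{S}^1$ such that, for all integers $n \geq r \geq 1$,
$$ \frac{M_n(r)}{m_n(r)} \leq 1 + \frac{4 \log_2 (2r)}{r}. $$
\end{theorem}

For $r \geq 2$ the right-hand side is at most $1 + 12 \log r / r$. This is the statement in \cite{cs}, without the requirement that $n$ be large. (By Theorem \ref{thm:dbe}, a bound of the form $1 + c \log r / r$ can only be meant for $r \geq 2$.) As in \cite{cs}, we use the van der Corput sequence $0, \frac12, \frac14, \frac34, \frac18, \frac58, \dots$, which is defined by reflecting binary digits:
$$ k = \sum_{i \geq 0} d_i 2^i, \quad d_i \in \{0,1\} \qquad \longmapsto \qquad x_k = \sum_{i \geq 0} d_i 2^{-i-1}. $$

The argument for this sequence in \cite{cs} first locates the shortest and the longest run, by means of an ordering lemma that rests on three further lemmas and an inductive matching. It then rescales these two runs and applies the classical discrepancy bound. We treat every run in the same way, so the extremal ones never have to be found, and we need no discrepancy bound. The whole proof is in \S\ref{sec:polygon} and \S\ref{sec:main}.

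\subsection{Discrepancy at small scales}
Cl\'ement and Steinerberger deduce their main theorem from an estimate for the number of points in a short interval, which they prove for two sequences by two unrelated arguments. Our proof of Theorem \ref{thm:main} bypasses this estimate, but the method yields it too. Let $\phi = (1+\sqrt5)/2$, and let $\{\cdot\}$ denote the fractional part.

\begin{theorem}[cf.\ {\cite[Theorem 3]{cs}}]\label{thm:disc}
Let $(x_k)$ be the van der Corput sequence, or let $x_k = \{k \phi\}$. If $1 \leq r \leq n$, then every closed interval $I \subseteq \mathbb{S}^1$ of length $r/n$ satisfies
$$ \big| \# \{ 1 \leq k \leq n : x_k \in I \} - r \big| \leq 2 \log_2 r + 8. $$
\end{theorem}

For $r \geq 2$ the bound is at most $15 \log r$. In \S\ref{sec:golden} we also recover the ratio bound for $\{k\phi\}$. We end by extending the estimate to all bases and all badly approximable rotations, as suggested in \cite{cs}.

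The ingredients are classical. The block structure in Lemma \ref{lem:polygon} and the cutting of an interval according to digits are the usual tools for bounding the discrepancy of van der Corput type sequences \cite{halton, kn}. Bevan \cite{bevan} uses the periodicity of these blocks to reduce the ratio for a given $r$ to a finite computation. Lemma \ref{lem:lattice} is a quantitative case of the theorem of Hecke \cite{hecke} and Ostrowski \cite{ost} on intervals of bounded remainder, and its proof is the lattice argument of Duneau and Oguey \cite{do}; see also \cite{hkk}. Stopping a greedy procedure after $\mathcal{O}(\log r)$ steps, as in Lemma \ref{lem:halving}, is an idea from \cite[\S 3]{cs}, where it is applied to the range of indices. Our contribution is the observation that cutting the interval according to its \emph{length}, regardless of its position, gives both theorems directly.

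\section{Proof for the van der Corput sequence}

\subsection{A Polygon Lemma}\label{sec:polygon}
An \emph{arc} is a half-open interval $J = [y, y+L) \subseteq \mathbb{S}^1$ of length $|J| = L \in [0,1]$. We regard the pieces as arcs, so that each contains exactly one break. Fix $n$ and put
$$ D(J) = \# \{ 0 \leq k < n : x_k \in J \} - n |J|. $$
When an arc is cut into smaller arcs, $D$ is additive.

\begin{lemma}\label{lem:polygon}
For the van der Corput sequence, every arc $J$ of length $2^{-j}$, where $j \geq 0$ is an integer, satisfies $|D(J)| \leq 1$.
\end{lemma}

\begin{proof}
Let $q = 2^j$. As $k$ runs through a block $tq \leq k < (t+1)q$, its lowest $j$ binary digits take all possible values and its other digits stay fixed. The corresponding points $x_k$ are therefore the vertices
$$ x_{tq}, \quad x_{tq} + \frac1q, \quad \dots, \quad x_{tq} + \frac{q-1}{q} $$
of a regular $q$-gon, and exactly one of them lies in $J$. Hence $J$ contains $\lfloor n/q \rfloor$ or $\lceil n/q \rceil$ of the first $n$ points.
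\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
We may assume $n \geq 2$. Let $Q$ be the power of two with $Q/2 < n \leq Q$. The first $Q/2$ terms of the sequence are the multiples of $2/Q$ and the first $Q$ terms are the multiples of $1/Q$, so every piece has length $1/Q$ or $2/Q$. Thus any $r$ consecutive pieces form an arc $J$ that contains $r$ points and has length $\ell/Q$, for an integer $\ell$ with $r \leq \ell \leq 2r$. An integer $\ell \leq 2r$ has at most $\log_2(2r)$ binary digits equal to $1$, so $J$ can be cut into at most $\log_2(2r)$ arcs with lengths of the form $2^{-j}$. By Lemma \ref{lem:polygon},
$$ \left| \ell - \frac{rQ}{n} \right| = \frac{Q}{n} \, |D(J)| \leq 2 \log_2 (2r). $$
The number $rQ/n$ does not depend on $J$. The largest and smallest values of $\ell$ therefore satisfy
\[ \frac{M_n(r)}{m_n(r)} = 1 + \frac{\ell_{\max} - \ell_{\min}}{\ell_{\min}} \leq 1 + \frac{4 \log_2(2r)}{r}. \qedhere \]
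\end{proof}

To illustrate, take the example in \cite[\S 2.1]{cs}, which has $n = 661$ and $r = 53$ in our notation. The leftmost run has length $80/1024 = 1/16 + 1/64$. Its two parts contain $42 = \lceil 661/16 \rceil$ and $11 = \lceil 661/64 \rceil$ points.

Like \cite[\S 2]{cs}, we count $x_0 = 0$ as a break. Omitting it merges two pieces, which does not lower $\ell_{\min}$ and raises $\ell_{\max}$ by at most $2$. This adds at most $2/r$ to the bound.

\subsection{Proof of Theorem \ref{thm:disc} for van der Corput}\label{sec:disc}
An arbitrary length may have infinitely many digits, so we stop cutting at scale $1/n$. The next lemma does this for any sequence, and will serve for both of ours.

\begin{lemma}\label{lem:halving}
Let $1 < \beta \leq 2$, and call an arc \emph{special} if its length is $\beta^{-j}$ for an integer $j \geq 0$. Suppose that $|D| \leq 2$ on all special arcs. Then, for every integer $s \geq 0$, every arc $J$ with $|J| \leq 2^s/n$ satisfies $|D(J)| \leq 2s + 4$.
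\end{lemma}

\begin{proof}
We use induction on $s$ and may assume that $J$ is not empty. If $s = 0$, then $J$ lies in a special arc of length at most $2/n$. That arc contains at most $4$ points, so $-1 \leq D(J) \leq 4$. If $s \geq 1$, remove from the left end of $J$ the longest special arc that fits. This removes at least half of $J$ and changes $D$ by at most $2$, and the induction hypothesis applies to what is left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc} for van der Corput]
By Lemma \ref{lem:polygon}, we may apply Lemma \ref{lem:halving} with $\beta = 2$. Taking $s = \lceil \log_2 r \rceil$ gives $|D(J)| \leq 2 \log_2 r + 6$ for every arc $J$ of length $r/n$. Exchanging $x_0$ for $x_n$ changes the count by at most $1$, and so does adding the right endpoint of $J$.
\end{proof}

\section{Proof for the Golden Ratio Kronecker sequence}

\subsection{A Lattice Lemma}
All that is missing is a substitute for Lemma \ref{lem:polygon}. Lines in $\mathbb{Z}^2$ take over the role of the polygons: each contributes exactly one point to the arc.

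\begin{lemma}\label{lem:lattice}
Let $x_k = \{k\alpha\}$ with $\alpha$ irrational. Let $p$ and $q \geq 1$ be coprime integers such that $\varepsilon = q \alpha - p$ satisfies $q|\varepsilon| \leq 1$. Then every arc $J$ of length $|\varepsilon|$ satisfies $|D(J)| \leq 2$.
\end{lemma}

\begin{proof}
Lift $J$ to a real interval $[a, a + |\varepsilon|)$, and call $(k,m) \in \mathbb{Z}^2$ a \emph{visit} if $k \alpha - m$ lies in this interval. We have to count the visits with $0 \leq k < n$.

Fix $t \in \mathbb{Z}$. The integer points on the line $qm - pk = t$ have the form $(k_0 + iq, m_0 + ip)$ with $i \in \mathbb{Z}$, and along them $k\alpha - m$ moves in steps of $\varepsilon$. So exactly one of them is a visit, and this visit satisfies
$$ k \varepsilon = t + q (k \alpha - m) \in [\, t + qa, \ t + qa + 1 ). $$
These unit intervals tile $\mathbb{R}$, so each tile contains $k\varepsilon$ for exactly one visit. The condition $0 \leq k < n$ says that $k \varepsilon$ lies in a certain interval of length $n |\varepsilon|$. If this interval contains $u$ whole tiles, then it meets at most $u+2$ tiles. Both the count and $n|\varepsilon|$ therefore lie between $u$ and $u+2$.
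\end{proof}

\subsection{Proof of the Theorems for Golden Ratio Kronecker}\label{sec:golden}

\begin{proof}[Proof of Theorem \ref{thm:disc} for $\{k\phi\}$]
Let $F_1 = F_2 = 1, F_3 = 2, \dots$ be the Fibonacci numbers. By induction on $j \geq 1$, the numbers $F_j$ and $F_{j+1}$ are coprime, $F_j \leq \phi^j$, and
$$ F_{j+1} - F_j \phi = (-1/\phi)^{j}. $$
Lemma \ref{lem:lattice} with $q = F_j$ and $p = F_{j+1}$ gives $|D| \leq 2$ on all arcs of length $\phi^{-j}$. For $j = 0$ the arc is the whole circle and $D = 0$. Hence Lemma \ref{lem:halving} applies with $\beta = \phi$, and we conclude exactly as in \S\ref{sec:disc}.
\end{proof}

As in \cite{cs}, this gives a second sequence with ratio $1 + \mathcal{O}(\log r / r)$. Here it does not matter whether the indices start at $0$ or at $1$, since the two point sets differ by a rotation.

\begin{corollary}
For $x_k = \{k\phi\}$ and all integers $n \geq r \geq 1$,
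$$ \frac{M_n(r)}{m_n(r)} \leq 1 + \frac{12 \log_2 r + 72}{r}. $$
\end{corollary}

\begin{proof}
Let $J$ consist of $r$ consecutive pieces. It contains a special arc of length at least $|J|/2$, so $r \geq n|J|/2 - 2$ and hence $n|J| \leq 8r$. Lemma \ref{lem:halving} with $s = \lceil \log_2 r \rceil + 3$ gives $\big| r - n|J| \big| \leq 2 \log_2 r + 12$, and thus
$$ M_n(r) - m_n(r) \leq \frac{4 \log_2 r + 24}{n}. $$
If $1 \leq k < n$ and $h$ is the integer nearest to $k \phi$, then
$$ 1 \leq |h^2 - hk - k^2| = |h - k\phi| \cdot |h - k \phi + k \sqrt5| \leq 3n \, |h - k \phi|. $$
So every piece has length at least $1/(3n)$, and $m_n(r) \geq r/(3n)$. Dividing proves the claim.
\end{proof}

\subsection{Other bases and rotations}
The proof of Lemma \ref{lem:halving} works for any special lengths $1 = \delta_0 > \delta_1 > \cdots$ that tend to $0$ and satisfy $\delta_j \leq B \delta_{j+1}$ for a constant $B$. Each step now removes at least the fraction $1/B$ of the arc, and an arc of length at most $1/n$ contains at most $B+2$ points. For $r \geq 1$ this gives
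$$ |D(J)| \leq 2 \lceil B \log r \rceil + B + 2 \qquad \text{whenever } |J| \leq r/n. $$
For the van der Corput sequence in base $b$, the proof of Lemma \ref{lem:polygon} applies with $q = b^j$, and we take $B = b$. For an irrational $\alpha$ with partial quotients at most $A$, Lemma \ref{lem:lattice} applies to every convergent $p_j/q_j$, $j \geq 0$. The lengths $\delta_{j+1} = |q_j \alpha - p_j|$ are the remainders in the Euclidean algorithm for $1$ and $\{\alpha\}$, so we may take $B = A+1$. Theorem \ref{thm:disc} therefore holds for all these sequences, with constants depending only on $b$ or $A$.

\end{document}
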